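\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\cov}[1]{\langle #1\rangle}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LK}{\widehat{L}}
\newcommand{\JW}{\widehat{E}(n)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
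\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Highly connected bordism and higher real $K$-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which higher real $K$-theories are oriented by the bordism of highly connected manifolds. Let $R$ be a $K(n)$-local homotopy commutative ring spectrum at the prime $p$, where $(p,n)$ is not one of $(2,1)$, $(2,2)$, $(3,2)$. We show that if there is a unital map
\[
MU\cov{2k}\to R
\]
for some $k$, then $R$ is complex orientable. For a closed subgroup $H$ of the Morava stabilizer group, at any prime and height, we show that there is a unital map
\[
MU\cov{2k}\to E_n^{hH}
\]
for some $k$ if and only if $H$ is finite and either $n\leq 2$ or $p\nmid |H|$. We give the corresponding classification for $MO\cov{k}$. Finally, outside the three exceptional cases, we split the $K(n)$-localization of every $MU\cov{2k}$, and at odd primes of every $MO\cov{k}$, into completed Johnson--Wilson spectra.
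\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cohomology theory which is not complex orientable may still have Thom classes for bundles that are trivialized over a low skeleton. The first example is due to Atiyah, Bott, and Shapiro \cite{ABS}, who constructed the orientation $MSpin\to KO$. The second is the Witten genus, refined by Ando, Hopkins, and Strickland \cite{AHS} to an $MU\cov{6}$-orientation of every elliptic spectrum, and by Ando, Hopkins, and Rezk \cite{AHR} to a map $MString\to tmf$. The sources of these maps are early terms in the towers $MO\cov{k}$ and $MU\cov{2k}$ of Thom spectra over the connected covers of $BO$ and $BU$.

The targets also belong to a family. Locally, $KO$ and $tmf$ are described by the homotopy fixed points $E_n^{hH}$ of a finite group $H$ acting on a Lubin--Tate spectrum of height one or two. These \emph{higher real $K$-theories} exist at every height. Since the work of Hovey and Ravenel \cite{HR,Hovey} it has been a problem to decide which of them are oriented by some $MO\cov{k}$ or $MU\cov{2k}$. The difficulty is that $k$ is not fixed: any given characteristic class vanishes once $k$ is large.

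In this paper we solve this problem at all primes and heights. Above height two, the only such spectra $E_n^{hH}$ are those which are already complex orientable. We show that the same is true of every $K(n)$-local homotopy commutative ring spectrum.

\subsection{Thom classes and symmetry}

The reason can be described in terms of formal groups. A complex orientation is a coordinate on a formal group, and no nontrivial automorphism preserves a coordinate. As explained in \cite{AHS}, an $MU\cov{2k}$-orientation gives a weaker structure, which behaves like the $k$-fold multiplicative difference of a coordinate. Such a structure can have symmetries. For $k=2$ the multiplicative group has one which is preserved by inversion. For $k=3$ the theorem of the cube gives one which is preserved by all automorphisms of an elliptic curve.

One might hope to accommodate the automorphisms of a formal group of height $n$ by taking $k$ large. We shall see that an automorphism of order $p$ requires
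\[
k\geq n+1.
\]
On the other hand, the tower $MU\cov{2k}$ is $K(n)$-locally constant from
\[
k=\lceil (n+3)/2\rceil
\]
onward. Unless $n\leq 2$, the tower stops before any symmetry of order $p$ can appear. A descent argument converts this absence of symmetry into a complex orientation.

\subsection{Earlier work}

Hovey \cite{Hovey} observed that these towers become constant $K(n)$-locally, and he proved that for $p\geq 5$ the spectrum $EO_{p-1}$ has no $MO\cov{k}$-orientation. Later work looked for other sources of orientations. Chatham \cite{Chatham} oriented $E_{p-1}^{hC_p}$ by the Thom spectrum of a Wilson space, and Kitchloo--Wilson \cite{KW} and Bhattacharya--Chatham \cite{BC} oriented multiples of arbitrary bundles.

Very recently Hui and Luecke \cite{HL} proved that at the prime $2$ the spectra $MO\cov{k}$ are $K(n)$-acyclic for $n\geq 3$, disproving conjectures of Ravenel and Hovey. This settles the real case of the problem at $2$. They also report an unpublished second proof by Hahn. No such vanishing holds for $MU\cov{2k}$, or for $MO\cov{k}$ with $k\geq 2$ at an odd prime, since these spectra map unitally to $E_n$. As far as we know, the problem had not been settled for $MU\cov{2k}$ at the prime $2$ and heights $n\geq 3$, nor for either tower at odd primes and heights $2(p-1),3(p-1),\dots$.

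\section{Overview}\label{sec:overview}

We now fix our conventions and state the results. Throughout, $p$ is a prime, $n\geq 1$, and $\LK$ is localization with respect to the Morava $K$-theory $K(n)$. A \emph{ring spectrum} is a commutative monoid in the homotopy category of spectra. We write $BU\cov{k}$ and $BO\cov{k}$ for the $(k-1)$-connected covers, and $MU\cov{k}$ and $MO\cov{k}$ for their Thom spectra.

If $\xi$ is a virtual bundle of rank zero over a pointed connected space $X$, then the base point gives a map $\iota: S\to X^{\xi}$ to the Thom spectrum. An \emph{orientation} is a map $\tau: X^{\xi}\to R$ such that $\tau\iota$ is the unit of $R$. Orientations are not required to be multiplicative.

\subsection{Complex orientations}

Call the pair $(p,n)$ \emph{exceptional} if $n\leq 2$ and $p-1$ divides $n$. The exceptional pairs are $(2,1)$, $(2,2)$, and $(3,2)$.

\begin{Theorem}\label{th-main}
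Suppose that $(p,n)$ is not exceptional, and let $R$ be a $K(n)$-local ring spectrum. The following are equivalent.
\begin{enumerate}
\item $R$ is complex orientable.
\item For some $k$ there is an orientation $MU\cov{2k}\to R$.
\end{enumerate}
If $p$ is odd, they are also equivalent to the existence of an orientation $MO\cov{k}\to R$ for some $k$.
\end{Theorem}

The proof uses only one bundle. For $j\geq 1$ let $L_1,\dots,L_j$ be the tautological line bundles over $(\CP^{\infty})^j$, and set
\[
\xi_j=(L_1-1)\otimes\dots\otimes(L_j-1),\qquad T_j=\bigl((\CP^{\infty})^j\bigr)^{\xi_j}.
\]
In \S\ref{sec:covers} we show that condition (2) gives an orientation $T_{j(n)}\to R$, where
\[
j(n)=\lceil (n+3)/2\rceil .
\]

\begin{Definition}
An integer $j\geq 1$ is \emph{admissible} if $j\leq n$ or if $p-1$ does not divide $n$.
\end{Definition}

Since $j(n)\leq n$ exactly when $n\geq 3$, the integer $j(n)$ is admissible exactly when $(p,n)$ is not exceptional. In \S\ref{sec:symmetry} and \S\ref{sec:descent} we prove the following criterion.

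\begin{Theorem}[Theorem \ref{th-descent}]\label{th-criterion}
If $j$ is admissible and $R$ is a $K(n)$-local ring spectrum with an orientation $T_j\to R$, then $R$ is complex orientable.
\end{Theorem}

\subsection{Higher real $K$-theories}

Let $E=E_n$ be the Lubin--Tate spectrum of the Honda formal group $\Gamma$ of height $n$ over $\F_{p^n}$, and let $\St=\Aut(\Gamma)$. For a closed subgroup $H\subset\St$, let $E^{hH}$ be the homotopy fixed point spectrum \cite{GH,DH}. The classification is proved in \S\ref{sec:eo}.

\begin{Theorem}\label{th-eo}
Let $p$ and $n$ be arbitrary, and let $H$ be a closed subgroup of $\St$.
\begin{enumerate}
\item There is an orientation $MU\cov{2k}\to E^{hH}$ for some $k$ if and only if $H$ is finite and either $n\leq 2$ or $p\nmid |H|$.
\item There is an orientation $MO\cov{k}\to E^{hH}$ for some $k$ if and only if $H$ is finite and either $n\leq 2$, or $p$ is odd and $p\nmid |H|$.
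\end{enumerate}
When these orientations exist, one can use $MU\cov{6}$ and $MO\cov{8}$ respectively.
\end{Theorem}

The orientations which exist are the known ones, and the case $p=2$, $n\geq 3$ of part (2) is the theorem of Hui and Luecke. We also show that the obstruction in part (1) occurs on closed manifolds of arbitrarily high connectivity (Corollary \ref{co-manifolds}).

\subsection{The splitting}

Theorem \ref{th-main} applies to the localized bordism spectra themselves, and in \S\ref{sec:splitting} we determine their homotopy types. Let $\JW=\LK E(n)$ be the completed Johnson--Wilson spectrum.

\begin{Theorem}\label{th-splitting}
Suppose that $(p,n)$ is not exceptional. Let $X=MU\cov{2k}$ with $k\geq 1$, or let $X=MO\cov{k}$ with $k\geq 2$ and $p$ odd. Then there are integers $d_{\alpha}$ and an equivalence of spectra
\[
\LK X\simeq \LK\bigvee_{\alpha}\Sigma^{2d_{\alpha}}\JW .
\]
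\end{Theorem}

\section{Connected covers and $K(n)$-localization}\label{sec:covers}

In this section we remove the dependence on $k$. The observation goes back to Hovey \cite{Hovey}. We include a proof because the exact range matters.

\begin{Proposition}\label{pr-stable}
If $k\geq j(n)$, then $MU\cov{2k+2}\to MU\cov{2k}$ is a $K(n)$-equivalence.
\end{Proposition}

\begin{proof}
The Thom spectrum of $\xi$ over $X$ is the colimit of the local system of spectra $x\mapsto S^{\xi_x}$ \cite{ABGHR}. So if $Y\to X$ has homotopy fibers $Y_x$, the induced map of Thom spectra is
\[
\colim_{x\in X}\,\Sigma^{\infty}_{+}Y_x\wedge S^{\xi_x}\longrightarrow\colim_{x\in X}\,S^{\xi_x}.
\]
This is a $K(n)$-equivalence if each $Y_x$ has the $K(n)$-homology of a point. The fiber of $BU\cov{2k+2}\to BU\cov{2k}$ is $K(\Z,2k-1)$. By Ravenel and Wilson \cite{RW}, $K(\Z,d)$ has the $K(n)$-homology of a point for $d\geq n+2$. Finally, $2k-1\geq n+2$ when $k\geq j(n)$.
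\end{proof}

Each $L_i-1$ is the image of a class in $ku^2(\CP^{\infty})$ under multiplication by the Bott element. The product of these classes is a map
\[
(\CP^{\infty})^j\to\Omega^{\infty}\Sigma^{2j}ku=BU\cov{2j}
\]
which lifts $\xi_j$; these are the maps used in \cite{AHS}. Passing to Thom spectra gives a map $T_j\to MU\cov{2j}$ under $S$.

\begin{Corollary}\label{co-test}
For every $k\geq 1$ there is a map $T_{j(n)}\to\LK MU\cov{2k}$ under $S$. In particular, if $R$ is $K(n)$-local, then an orientation $MU\cov{2k}\to R$ gives an orientation $T_{j(n)}\to R$.
\end{Corollary}

\begin{proof}
Start with $T_{j(n)}\to \LK MU\cov{2j(n)}$. If $k\leq j(n)$, compose with the map in the tower. If $k>j(n)$, compose with the inverse of the equivalence supplied by Proposition \ref{pr-stable}.
\end{proof}

\begin{Remark}\label{rem-structures}
The map $BU\cov{2k}\to BO$ lifts to $BO\cov{k}$, so an $MO\cov{k}$-orientation gives an $MU\cov{2k}$-orientation. More generally, if $B\to BO$ is an isomorphism on homotopy groups in all large degrees, then $BU\cov{2k}\to BO$ lifts to $B$ for large $k$. Our obstructions therefore apply to every bordism theory defined by trivializing finitely many characteristic classes in ordinary cohomology.
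\end{Remark}

\section{Symmetries of Thom classes}\label{sec:symmetry}

Let $q=p^n$, and let $\m$ be the maximal ideal of $E_0$, so that $E_0/\m=\F_q$. The group
\[
\G=\St\rtimes\Gal(\F_q/\F_p)
\]
acts on $E$, and $\St$ is the kernel of its action on $\F_q$. The spectrum $T_j$ has finitely many cells in each dimension, all of them even, so $E_0T_j$ is a free $E_0$-module. We write $\iota\in E_0T_j$ for the class of the bottom cell. It is fixed by $\G$.

\begin{Definition}
Let $\kappa$ be a field containing $\F_q$. A \emph{$\kappa$-valued Thom class} on $T_j$ is an $\F_q$-linear map $\theta: E_0T_j/\m\to\kappa$ with $\theta(\iota)=1$.
\end{Definition}

The group $\St$ acts on the set of these classes. The purpose of this section is to prove the following.

\begin{Theorem}\label{th-symmetry}
The stabilizer in $\St$ of a $\kappa$-valued Thom class on $T_j$ is finite. If $j$ is admissible, then its order is prime to $p$.
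\end{Theorem}

\subsection{The depth of an automorphism}

The endomorphism ring $\mathcal{O}$ of $\Gamma$ is the maximal order in a division algebra $D$ over $\Q_p$. It has the uniformizer $\Pi(x)=x^p$, and $\Pi^n=p$. The subgroups $P_i=1+\Pi^i\mathcal{O}$, for $i\geq 1$, are open in $\St=\mathcal{O}^{\times}$. The group $P_1$ is a normal pro-$p$ subgroup with quotient $\F_q^{\times}$. We say that $g$ has \emph{depth} $i$ if $g\in P_i\setminus P_{i+1}$.

The next lemma is standard. It also underlies Carrick's calculation of the chromatic defect of higher real $K$-theories \cite{Carrick}.

\begin{Lemma}\label{le-depth}
\hspace{5pt}
\begin{enumerate}
\item If $g$ has depth $i$, then $g(x)\equiv x+ax^{p^i}$ modulo $x^{p^i+1}$, for some $a\in\F_q^{\times}$.
\item If $g\in\St$ has order $p$, then $p-1$ divides $n$ and $g$ has depth $n/(p-1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), we have $g(x)=x+_{\Gamma}w(x^{p^i})$ for a unit $w\in\mathcal{O}$. For (2), $g$ is a primitive $p$-th root of unity in the field $\Q_p(g)\subset D$. If the valuation is normalized by $v(p)=1$, then $v(g-1)=1/(p-1)$, while $v(\Pi)=1/n$.
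\end{proof}

\subsection{The action on Thom classes}

Choose a coordinate $x\in\widetilde{E}^0\CP^{\infty}$ whose formal group law reduces to $\Gamma$. It determines multiplicative Thom classes $U_V$ in degree zero for complex vector bundles $V$. For $I\subset\{1,\dots,j\}$ let $L_I=\bigotimes_{l\in I}L_l$. Then
\[
\xi_j=\sum_I(-1)^{j-|I|}L_I\qquad\text{has the Thom class}\qquad U=\prod_I U_{L_I}^{(-1)^{j-|I|}}\in E^0T_j ,
\]
and $U$ restricts to $1$ on the bottom cell. By the Thom isomorphism,
\[
\Hom_{\F_q}(E_0T_j/\m,\kappa)=\kappa[[x_1,\dots,x_j]]\cdot U.
\]
The $\kappa$-valued Thom classes are the elements $fU$ with $f(0)=1$.

An element $g\in\St$ acts on $E^0\CP^{\infty}/\m=\F_q[[x]]$ by the substitution $x\mapsto g(x)$. (The opposite convention replaces $g$ by $g^{-1}$, which has the same depth.) The zero section identifies $\CP^{\infty}$ with the Thom space of the tautological line bundle $L$, and it identifies $x$ with $U_L$. So modulo $\m$ we have $gU_L=h(x)U_L$, where $h(x)=g(x)/x$. Since $g$ acts multiplicatively, it follows that
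\begin{equation}\label{eq-action}
g(fU)=f\bigl(g(x_1),\dots,g(x_j)\bigr)\,c_g\,U,\qquad c_g=\prod_I h(x_I)^{(-1)^{j-|I|}}.
\end{equation}
Here $x_I$ is the sum in $\Gamma$ of the $x_l$ for $l\in I$, and $x_{\emptyset}=0$. In the language of \cite{AHS}, $c_g$ is obtained by applying $\Theta^j$ to $h$.

The count of $p$-adic digits in the following proof is of the kind familiar from Singer's calculation of $H^*(BU\cov{2k};\F_p)$ \cite{Singer}.

\begin{Proposition}\label{pr-leading}
If $g$ has depth $i$ and $i(p-1)\geq j$, then $g$ fixes no $\kappa$-valued Thom class on $T_j$.
\end{Proposition}

\begin{proof}
Set $d=p^i-1$, and work modulo terms of total degree greater than $d$. By Lemma \ref{le-depth}, $g(x_l)\equiv x_l$, and so
\[
f\bigl(g(x_1),\dots,g(x_j)\bigr)\equiv f(x_1,\dots,x_j).
\]
If $g$ fixes $fU$ and $f(0)=1$, then \eqref{eq-action} gives $c_g\equiv 1$.

On the other hand $h(x)\equiv 1+ax^d$ with $a\neq 0$, and $x_I$ has linear term $\sum_{l\in I}x_l$. Therefore
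\[
c_g\equiv 1+a\Delta,\qquad \Delta=\sum_I(-1)^{j-|I|}\Bigl(\sum_{l\in I}x_l\Bigr)^{d}.
\]
By inclusion and exclusion, $\Delta$ is the sum of those terms of $(x_1+\dots+x_j)^d$ which involve every variable.

Now $d$ is a sum of $i(p-1)$ powers of $p$, in which each of $1,p,\dots,p^{i-1}$ occurs $p-1$ times. Since $i(p-1)\geq j$, we can divide these powers into $j$ nonempty groups, with sums $d_1,\dots,d_j$. No carries occur when the $d_l$ are added in base $p$, so $d!/(d_1!\cdots d_j!)$ is prime to $p$. This number is the coefficient of $x_1^{d_1}\cdots x_j^{d_j}$ in $\Delta$. Thus $\Delta\neq 0$, and $c_g\not\equiv 1$.
\end{proof}

\subsection{Stabilizers: proof of Theorem \ref{th-symmetry}}

Let $H$ be the stabilizer, and choose $i$ with $i(p-1)\geq j$. Proposition \ref{pr-leading} shows that $H\cap P_i$ is trivial. Hence $H$ embeds in the finite group $\St/P_i$.

Suppose that $p$ divides $|H|$, so that $H$ contains an element of order $p$. By Lemma \ref{le-depth}, $p-1$ divides $n$ and this element has depth $n/(p-1)$. Proposition \ref{pr-leading} then forces $n<j$, so $j$ is not admissible. \qed

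\section{Descent and complex orientations}\label{sec:descent}

Throughout this section $j$ is admissible. We prove Theorem \ref{th-criterion} in the following form.

\begin{Theorem}\label{th-descent}
Let $R$ be a $K(n)$-local ring spectrum with an orientation $T_j\to R$. Then the Hurewicz map
\[
\pi_*R\to\pi_*\LK(E\wedge R)
\]
is injective, and $R$ is complex orientable.
\end{Theorem}

In \S\ref{sec:traces} and \S\ref{sec:universal} we use Theorem \ref{th-symmetry} to construct an operator which averages over $\G$. In \S\ref{sec:hurewicz} we apply it to the $K(n)$-local Adams spectral sequence. No flatness or finiteness hypothesis on $R$ is needed.

\subsection{Traces}\label{sec:traces}

We begin with a profinite form of a familiar fact from the Galois theory of commutative rings \cite{CHR}.

\begin{Lemma}\label{le-trace}
Let a profinite group $G$ act continuously on a discrete commutative $\F_p$-algebra $C$. Suppose that for every homomorphism $\varphi$ from $C$ to an algebraically closed field, the group
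\[
I_{\varphi}=\{g\in G\mid \varphi g=\varphi\}
\]
is finite of order prime to $p$. If $V$ is open in $G$, and $W$ is open and normal in $V$, then the trace $\tr_{V/W}: C^W\to C^V$ is surjective.
\end{Lemma}

\begin{proof}
We first claim that if two homomorphisms $\varphi,\psi: C\to\kappa$ to a field agree on $C^W$, then $\psi=\varphi w$ for some $w\in W$. Given $c_1,\dots,c_r\in C$, choose an open normal subgroup $W'\subset W$ which fixes them. The polynomial
\[
\prod_{w\in W/W'}\Bigl(t-\sum_l w(c_l)y_l\Bigr)
\]
has coefficients in $C^W$, so it has the same image under $\varphi$ and $\psi$. By unique factorization in $\kappa[t,y_1,\dots,y_r]$, some $w\in W$ satisfies $\psi(c_l)=\varphi(wc_l)$ for all $l$. The set of such $w$ is closed, and the claim follows from the compactness of $W$.

The image of $\tr_{V/W}$ is an ideal of $C^V$. If it is proper, it is killed by a homomorphism from $C^V$ to an algebraically closed field $\kappa$. Since $C$ is integral over $C^V$, this extends to a homomorphism $\varphi: C\to\kappa$. Then
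\[
\sum_{g\in V/W}\varphi g=0\quad\text{on } C^W.
\]
By the claim, $\varphi g$ and $\varphi$ agree on $C^W$ exactly when $g$ lies in the image of $I_{\varphi}\cap V$ in $V/W$. So the restriction of $\varphi$ occurs in this sum with multiplicity prime to $p$. This contradicts the linear independence of characters of the multiplicative monoid of $C^W$.
\end{proof}

\subsection{The ring of Thom classes}\label{sec:universal}

Define
\[
A=\Sym_{E_0}(E_0T_j)/(\iota-1),\qquad A_r=A/\m^rA,\qquad \widehat{A}=\lim_r A_r .
\]
The group $\G$ acts on these rings. It acts continuously on each discrete ring $A_r$, because every element of $E_0T_j$ comes from a finite skeleton. By a \emph{discrete module} we mean an $A$-module which is killed by some power of $\m$, equipped with a semilinear action of $\G$ for which every element has open stabilizer. Maps of discrete modules are $A$-linear and equivariant.

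\begin{Proposition}\label{pr-average}
Let $M$ be a discrete module.
\begin{enumerate}
\item For every open subgroup $V\subset\G$ and every $s>0$, the continuous cohomology $H^s(V;M)$ vanishes.
\item The inclusion $M^{\G}\to M$ has an additive retraction which is natural in $M$.
\end{enumerate}
\end{Proposition}

\begin{proof}
A homomorphism $\varphi: A_1\to\kappa$ consists of an embedding $\F_q\to\kappa$ and a $\kappa$-valued Thom class $\theta$ on $T_j$. An element of $I_{\varphi}$ preserves the embedding, so it lies in $\St$. Hence $I_{\varphi}$ is the stabilizer of $\theta$. By Theorem \ref{th-symmetry}, Lemma \ref{le-trace} applies to the action of $\G$ on $A_1$.

For (1), the finite filtration by the submodules $\m^rM$ reduces us to the case $\m M=0$. Let $W$ be open and normal in $V$, and choose $t\in A_1^W$ with $\tr_{V/W}(t)=1$. The identity of $M^W$ is then the sum of the $V/W$-conjugates of multiplication by $t$. It follows that $M^W$ is a summand of an induced module, so $H^s(V/W;M^W)=0$ for $s>0$. Now take the colimit over $W$.

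For (2), note first that by (1) the maps $A_{r+1}^W\to A_r^W$ are surjective for every open subgroup $W$. So an element $t$ as above lifts to $\widehat{A}^W$. The trace of the lift lies in $\widehat{A}^V$ and maps to $1$ in $A_1$, so it is a unit. Dividing by it, we obtain an element of $\widehat{A}^W$ of trace $1$.

Choose a basis $\G=V_0\supset V_1\supset\cdots$ of open normal subgroups, and elements $s_i\in\widehat{A}^{V_{i+1}}$ with $\tr_{V_i/V_{i+1}}(s_i)=1$. Put $t_0=1$ and $t_{i+1}=t_is_i$, so that $t_i\in\widehat{A}^{V_i}$. The ring $\widehat{A}$ acts on every discrete module. For $y\in M^{V_i}$ define
\[
\rho(y)=\tr_{\G/V_i}(t_iy).
\]
Since $t_iy$ is fixed by $V_i$, we have $\tr_{V_i/V_{i+1}}(t_{i+1}y)=t_iy$. Hence $\rho(y)$ does not depend on $i$. The resulting map $\rho: M\to M^{\G}$ is natural, and taking $i=0$ shows that it is a retraction.
\end{proof}

\subsection{The Hurewicz map: proof of Theorem \ref{th-descent}}\label{sec:hurewicz}

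We use two standard facts. The first is that there is a tower of finite type $n$ spectra $Y_a$ under $S$ such that
\begin{equation}\label{eq-moore}
\LK X\simeq\holim_a X\wedge Y_a
\end{equation}
naturally for $E$-local spectra $X$ \cite[Proposition 7.10]{HSt}. The second is that for any spectrum $X$ there is a strongly convergent spectral sequence
\begin{equation}\label{eq-ass}
H^s\bigl(\G;E_t(X\wedge Y_a)\bigr)\Longrightarrow\pi_{t-s}\LK(X\wedge Y_a),
\end{equation}
whose edge homomorphism is the Hurewicz map \cite{DH,HSa,BarthelHeard}. The coefficients here are discrete $\G$-modules, killed by a power of $\m$ which depends only on $a$.

The orientation induces an equivariant $E_0$-linear map $E_0T_j\to E_0R$ which carries $\iota$ to $1$. Since $E_0R$ is commutative, this extends to an equivariant ring map $A\to E_0R$. So for each $t$ the groups $E_t(R\wedge Y_a)$ form a tower of discrete modules.

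By Proposition \ref{pr-average}(1), the spectral sequence \eqref{eq-ass} for $R$ is concentrated on the line $s=0$. As $R\wedge Y_a$ is $K(n)$-local, we obtain
\[
\pi_t(R\wedge Y_a)\cong E_t(R\wedge Y_a)^{\G}.
\]
By Proposition \ref{pr-average}(2), the Hurewicz map
\[
\{\pi_t(R\wedge Y_a)\}_a\to\{E_t(R\wedge Y_a)\}_a
\]
is a split monomorphism of towers. It is therefore injective on $\lim$ and on $\lim^1$. Comparing the Milnor sequences of \eqref{eq-moore} for $X=R$ and $X=E\wedge R$, we conclude that $\pi_*R\to\pi_*R'$ is injective, where $R'=\LK(E\wedge R)$.

The obstruction to extending a class in $\widetilde{R}^2(\CP^N)$ over $\CP^{N+1}$ lies in $\pi_{2N-1}R$. Its image in $\pi_{2N-1}R'$ vanishes, because $R'$ receives a ring map from $E$ and so is complex orientable. Hence the obstruction itself vanishes. Thus the generator of $\widetilde{R}^2(\CP^1)$ extends compatibly over all the $\CP^N$, and so over $\CP^{\infty}$. \qed

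\subsection{Complex orientations: proof of Theorem \ref{th-main}}

A complex orientation gives an orientation $MU\to R$, so (1) implies (2). Since $j(n)$ is admissible, the converse follows from Corollary \ref{co-test} and Theorem \ref{th-descent}.

An $MO\cov{k}$-orientation implies (2), by Remark \ref{rem-structures}. If $p$ is odd, then $MSp\to MSO$ is a $p$-local equivalence. In that case a complex orientation gives, by way of $MSp\to MU\to R$, an orientation $MSO\to R$. \qed

\section{Orientations of higher real $K$-theories}\label{sec:eo}

In this section $p$ and $n$ are arbitrary. The obstruction to orienting $E^{hH}$ is already visible in $E$-cohomology.

\begin{Proposition}\label{pr-invariant}
Suppose that a subgroup $H\subset\St$ fixes the homotopy class of an orientation $MU\cov{2k}\to E$. Then $H$ is finite, and either $n\leq 2$ or $p\nmid|H|$.
\end{Proposition}

\begin{proof}
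Since $E$ is $K(n)$-local, Corollary \ref{co-test} gives an equivariant map $E^0MU\cov{2k}\to E^0T_{j(n)}$ which preserves restriction to the bottom cell. Reducing the image of the orientation modulo $\m$ gives an $\F_q$-valued Thom class fixed by $H$. Now apply Theorem \ref{th-symmetry}, recalling that $j(n)\leq n$ for $n\geq 3$.
\end{proof}

\subsection{The classification: proof of Theorem \ref{th-eo}}

The homotopy class of the map $E^{hH}\to E$ is fixed by $H$. So Proposition \ref{pr-invariant} shows that the condition in (1) is necessary for an $MU\cov{2k}$-orientation. By Remark \ref{rem-structures} it is also necessary for an $MO\cov{k}$-orientation.

If $p=2$ and $n\geq 3$, then $\LK MO\cov{k}=0$ for all $k\geq 8$, by \cite[Theorem A]{HL}. In that case no $MO\cov{k}$ orients the nonzero $K(n)$-local ring spectrum $E^{hH}$. So the condition in (2) is necessary.

For the converse, let $H$ be finite. If $p\nmid|H|$, then $\pi_*E^{hH}=(E_*)^H$ is even, so $E^{hH}$ is complex orientable. If moreover $p$ is odd, then it is $MSO$-orientable, as above. By Lemma \ref{le-depth}, it remains to construct an $MO\cov{8}$-orientation when $p=2$ and $n\leq 2$, and when $(p,n)=(3,2)$ and $3$ divides $|H|$. We also need an $MU\cov{6}$-orientation in these cases; it will follow, because $BU\cov{6}\to BO$ lifts to $BO\cov{6}=BO\cov{8}$.

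If $(p,n)=(2,1)$, then $H\subset\{\pm1\}$ and $E^{h\{\pm 1\}}=KO^{\wedge}_2$. Here we use the orientation of \cite{ABS}.

If $n=2$, choose a supersingular elliptic curve $C$ over $\F_{p^2}$ whose Frobenius endomorphism is multiplication by $p$. Its formal group is isomorphic to $\Gamma$. The group $\Aut(C)\subset\St$ has order $24$ for $p=2$ and order $12$ for $p=3$. By the classification of finite subgroups of $D^{\times}$ \cite{Hewett} and the Skolem--Noether theorem, our group $H$ is conjugate in $D^{\times}$ to a subgroup of $\Aut(C)$. Conjugation by $\Pi$ acts on $\St$ as a generator of $\Gal(\F_{p^2}/\F_p)$ does, so $H$ is also conjugate to this subgroup in $\G$. We obtain ring maps
\[
MO\cov{8}\to tmf\to E^{h\Aut(C)}\to E^{hH}.
\]
The first is constructed in \cite{AHR}, and the second comes from the construction of $tmf$ \cite{Behrens}. \qed

\begin{Remark}
Theorem \ref{th-main} fails in each exceptional case. Indeed, take $H$ of order $p$. Then $E^{hH}$ is $MU\cov{6}$-orientable. It is not complex orientable, since a complex orientation would give an $H$-invariant Thom class on $T_1$, contradicting Theorem \ref{th-symmetry}.
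\end{Remark}

\subsection{Manifolds}

A compactness argument moves the obstruction from the universal bundle to a closed manifold.

\begin{Corollary}\label{co-manifolds}
Suppose that $H\subset\St$ is closed, and that either $H$ is infinite, or $n\geq 3$ and $p$ divides $|H|$. Then for every $k\geq 1$ there is a closed $(2k-1)$-connected stably complex manifold whose stable normal bundle is not $E^{hH}$-orientable.
\end{Corollary}

\begin{proof}
Write $BU\cov{2k}$ as an increasing union of finite $(2k-1)$-connected complexes $X_r$, and let $\xi$ be the universal bundle. The groups $E^t(X_r^{\xi})$ are compact, so $E^0MU\cov{2k}=\lim_r E^0(X_r^{\xi})$. Suppose that $\xi$ is $E^{hH}$-orientable over every $X_r$. Then the $H$-invariant orientations in $E^0(X_r^{\xi})$ form a tower of nonempty compact sets. A point of its limit contradicts Proposition \ref{pr-invariant}. So $\xi$ is not orientable over some $X=X_r$.

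We may take $X$ to be a finite polyhedron. Let $N$ be the disk bundle of a complement to $\xi$ over a smooth regular neighborhood of $X$ in a Euclidean space of large dimension. Then $N\simeq X$, and $N$ has stable normal bundle $\xi$. The inclusion $\partial N\to N$ is $(\dim N-\dim X-1)$-connected. When $\dim N$ is large, $\partial N$ is therefore $(2k-1)$-connected, and $X\to N$ lifts to $\partial N$ up to homotopy. The stable normal bundle of $\partial N$ pulls back to $\xi$ along this lift, so it is not orientable.
\end{proof}

\section{The $K(n)$-local splitting}\label{sec:splitting}

We conclude by proving Theorem \ref{th-splitting}. Let $X$ be as in that theorem, and let $R=\LK X$. The argument is modeled on the splitting of $\LK BP$ by Hovey and Sadofsky \cite{HSa}. The additional input is the vanishing in Proposition \ref{pr-average}.

\subsection{Spectra with even Morava $K$-theory}

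Ravenel, Wilson, and Yagita show that $K(n)_*BU\cov{2k}$ is concentrated in even degrees, for all $p$, $n$, and $k$ \cite[\S 2.6]{RWY}. At an odd prime $BO\cov{k}$ is a $p$-local retract of $BU\cov{k}$, and oriented bundles are $K(n)$-orientable. So by the Thom isomorphism, $K(n)_*R$ is even.

Let $F=\F_q^{\times}\rtimes\Gal(\F_q/\F_p)$, so that $\G=P_1\rtimes F$ and $\JW\simeq E^{hF}$. The group $P_1$ acts trivially on the graded field $K_*=E_*/\m$, and $K(n)_*\to K_*$ is a Galois extension with group $F$. Write $I_n$ for the maximal homogeneous ideal of $\JW_*$.

Suppose that $Y$ is a spectrum with $K(n)_*Y$ even. Then $\pi_*\LK(\JW\wedge Y)$ is the completion of a free module, and its quotient by $I_n$ is $K(n)_*Y$ \cite[Proposition 8.4]{HSt}. Consequently
\[
\K(Y)=\pi_*\LK(E\wedge Y)/\m\cong K_*\otimes_{K(n)_*}K(n)_*Y
\]
is a discrete $\G$-module, with $\K(Y)^F=K(n)_*Y$. Galois descent for the group $F$ gives
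\begin{equation}\label{eq-galois}
\K(Y)^{P_1}\cong K_*\otimes_{K(n)_*}\K(Y)^{\G}.
\end{equation}

By \cite{DH} we have $\K(\JW)\cong\Map^c(\G/F,K_*)$, whose $\G$-invariants are $K(n)_*$. Both $\K$ and the formation of invariants commute with sums. So if a $\JW$-module $N$ is the $K(n)$-localization of a sum of even suspensions of $\JW$, then the Hurewicz map is an isomorphism
\begin{equation}\label{eq-primitives}
\pi_*N/I_n\xrightarrow{\ \cong\ }\K(N)^{\G}.
\end{equation}

\subsection{The splitting: proof of Theorem \ref{th-splitting}}

Set $M=\K(R)$. By Remark \ref{rem-structures} and Corollary \ref{co-test} there is an orientation $T_{j(n)}\to R$. It makes $M$, in each degree, a discrete module in the sense of \S\ref{sec:universal}. Since $j(n)$ is admissible, Proposition \ref{pr-average} gives
\begin{equation}\label{eq-vanishing}
H^1(P_1;M)=0.
\end{equation}

Let $N=\LK(\JW\wedge R)$, so that $\pi_*N/I_n=M^F$. Choose a homogeneous $K(n)_*$-basis of $M^{\G}$, and extend it to a basis of $M^F$. Lifting this basis to $\pi_*N$ exhibits $N$ as the $K(n)$-localization of a sum of even suspensions of $\JW$. Let $N'$ be the summand indexed by the basis of $M^{\G}$. We show that the composite
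\[
f: R\xrightarrow{\ e\ }N\longrightarrow N'
\]
of the unit map and the projection is an equivalence.

The multiplication $E\wedge\JW\to E$ induces a map $\mu:\K(N)\to M$ with $\mu e_*=1$. Under \eqref{eq-primitives}, the restriction of $\mu$ to $\K(N)^{\G}$ is the inclusion of $M^F$ in $M$. It follows that
\[
e_*: M^{\G}\to\K(N)^{\G}\cong M^F
\]
is the inclusion. By the choice of $N'$, the map $f_*: M\to\K(N')$ is an isomorphism on $\G$-invariants. By \eqref{eq-galois} it is an isomorphism on $P_1$-invariants.

A nonzero discrete $\F_p$-vector space with a continuous action of the pro-$p$ group $P_1$ has nonzero invariants. The kernel of $f_*$ has no nonzero invariants, so it is zero. The long exact sequence in cohomology and \eqref{eq-vanishing} then show that the cokernel of $f_*$ has no nonzero invariants, so it is zero too. Thus $f$ is a $K(n)$-equivalence between $K(n)$-local spectra, and hence an equivalence. \qed

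\end{document}
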